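\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bfseries Estimating Undetected Fraud via Positive--Unlabeled Learning with Unit Specific Detection:\\ Three Sources Suffice\par}
\vspace{0.8em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Audit records confound how often fraud occurs with how often it is caught. Positive-unlabeled (PU) methods usually separate the two through a common detection rate, an anchor condition or a parametric model. We show that none of these is needed when the log odds of fraud is a sum of unknown functions of three or more information sources, as in a Product of Experts classifier. Detection may vary across units and proceed in stages, each of which is either an arbitrary function that ignores one source or an additive logistic function of all of them. If each summand has a continuous distribution, the labels determine the fraud probability up to the order and signs of the logistic factors. No smoothness, large support or independence condition is required, and two sources are not enough. With at most one stage of the first kind, a generic rank condition and an ordering of the factors, we prove a global stability inequality that bounds the error in the fraud and detection probabilities by a constant times the error in the label probability. Gaussian process posteriors therefore learn both at the usual nonparametric rate. We also prove a Bernstein--von Mises theorem. It gives efficient root-$n$ inference for the prevalence and the average nondetection rate, and credible intervals with asymptotically exact coverage for the number of hidden positives.
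\end{abstract}

\section{Introduction}\label{sec:intro}

Revenue authorities observe only the fraud that they uncover. A firm is recorded as fraudulent when it offends, is selected for audit and is caught, so the recorded rate reflects the conduct of the authority as well as that of the firms. Undiagnosed disease, undeclared work and unobserved species raise the same difficulty. In each case the data are positive and unlabeled (PU), and the aim is to learn the risk of each unit and the number of positives that remain hidden. If $p(x)$ is the probability that a unit with characteristics $x$ is positive, and $e(x)$ the probability that it is then detected, the labels reveal only the product $q(x)=p(x)e(x)$.

\citet{bourazas} approach this problem with a Product of Experts (PoE) classifier, in which each information source adds one Gaussian process (GP) to the log odds. They take the nondetection rate $\eta=1-e$ to be constant, which is the Selected Completely At Random (SCAR) assumption of \citet{elkan}, and bound it under an anchor condition, that some units have risk close to one. They list both assumptions as limitations, since audits are targeted and the anchor cannot be checked. When detection depends on the covariates, their simulations estimate $4.5$ hidden positives out of $15$, and their $80\%$ intervals for $\eta$ have coverage $0.02$. This leaves open whether a nonparametric classifier of this kind can recover hidden fraud without the two assumptions.

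Under SCAR, the anchor and the related irreducibility condition \citep{blanchard} can be replaced by structure on the risk. \citet{sang} obtain identification and root-$n$ inference from an additive log density ratio, and \citet{li} extend this to two or more blocks of covariates. Conditional independence given the class is another route \citep{hall,hirose}. Without SCAR, the partial observability model of \citet{poirier} and the detection controlled estimation of \citet{feinstein} give the risk and the detection probability one linear index each. \citet{furmanczyk} prove that two linear logistic indices are identified up to interchange, and \citet{liu} treat two linear density ratio models. \citet{lewbel} allows nonparametric misclassification when a continuous regressor, entering the index linearly, is excluded from it. \citet{bekker} propose letting $e$ depend on a subset of the covariates, and \citet{gerych} identify $e$ when the classes are separable or when $e$ is tied to $p$ in a prescribed way. We know of no identification or inference theory for a nonparametric additive risk together with an unknown, unit specific detection probability.

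We provide such a theory in three steps. First, we show that three sources identify the risk, up to two unavoidable symmetries, for a broad class of multistage detection mechanisms. The class contains SCAR, every mechanism that ignores one source, the nonparametric double logistic model with no exclusion restriction, and all products of these. Two sources do not suffice. Second, when at most one stage is unrestricted in form, we prove that identification is Lipschitz stable against all competing models, however rough or unbounded. Any rate of convergence for $q$ is then a rate for $p$ and $e$. Third, we prove a Bernstein--von Mises theorem under GP priors, which justifies posterior intervals for the number of hidden positives.

The identification proof follows the complex poles of the logistic function, an idea used for neural networks by \citet{fefferman}. Our indices are only measurable and have no analytic continuation, so we look for the poles on the algebraic varieties generated by their values. Combining a forward contraction rate with a stability inequality is standard in Bayesian inverse problems \citep{monard}, and the shift of the prior in our last proof comes from \citet{castillo} and \citet{castillorousseau}.

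Section~\ref{sec:model} describes the model and Section~\ref{sec:id} gives the identification and stability results. Section~\ref{sec:post} treats posterior inference and Section~\ref{sec:disc} discusses limitations. All proofs are in Appendix~\ref{app}.

\section{The modeling framework}\label{sec:model}

\subsection{Product of experts risk}

Each unit has a true class $T\in\{0,1\}$ and $m$ sources of information $X=(X_1,\ldots,X_m)$. Source $j$ takes values in a measurable space $\mathcal X_j$. It may be one covariate, a block of covariates, or a vector describing the position of the unit in a network layer. We write $\mu_j$ for its distribution, $\mu=\mu_1\otimes\cdots\otimes\mu_m$, and $x_{-j}$ for $x$ without source $j$. The joint distribution $P_X$ need not be a product. With $\sigma(t)=\{1+\exp(-t)\}^{-1}$, the PoE risk is
\begin{equation}\label{eq:risk}
p(x)=\Pr(T=1\mid X=x)=\sigma\{F_0(x)\},\qquad F_0(x)=\sum_{j=1}^m f_{0j}(x_j).
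\end{equation}
The experts $f_{0j}$ are unknown measurable real functions, so interactions within a source are unrestricted.

\subsection{Unit specific label noise}

We observe $X$ and a label $Y\le T$. A positive unit is labeled when it passes each of several stages, such as selection, discovery and confirmation. We model the detection probability as
\begin{equation}\label{eq:det}
e(x)=\Pr(Y=1\mid T=1,X=x)=b(x)\prod_{k=1}^K\sigma\{F_k(x)\},\qquad
b(x)=\prod_{j=1}^m b_j(x_{-j}).
\end{equation}
Each of the $K\ge0$ \emph{logistic stages} has an index $F_k=\sum_j f_{kj}(x_j)$, with its own unknown experts for all the sources. Each \emph{blind stage} $b_j$ is an arbitrary measurable function with values in $(0,1]$ that ignores source $j$. The label probability is
\begin{equation}\label{eq:q}
q(x)=\Pr(Y=1\mid X=x)=b(x)\prod_{k=0}^K\sigma\{F_k(x)\}.
\end{equation}

Taking $K=0$ and $b$ constant gives SCAR. Taking $K=0$ and $b=b(x_1)$ lets detection depend in any way on the first source, for instance on reported figures and audit effort. Taking $K=1$ and $b=1$ lets risk and detection both depend on every source. Throughout we write
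\[
a_{kj}=\exp(-f_{kj}),\qquad A_k=\prod_{j=1}^m a_{kj},\qquad\text{so that}\qquad \frac bq=\prod_{k=0}^K(1+A_k).
\]

\subsection{Illustrative example}

The role of the third source is visible in the simplest case. Let $m=3$, $K=0$ and $b=b(x_1,x_2)$, with nonconstant experts, and drop the index $k$. Then
\[
\frac1q=\frac{a_1a_2}{b}\Big(\frac1{a_1a_2}+a_3\Big).
\]
Since $b$ is arbitrary, the labels are unchanged if a constant $t$ is moved from $a_3$ to the other term in parentheses. This changes the prevalence. The new risk has the PoE form only if $1/(a_1a_2)+t$ is again a function of $x_1$ times a function of $x_2$. If $1/a_1$ takes distinct values $u,u'$ and $1/a_2$ takes distinct values $v,v'$, the corresponding $2\times2$ determinant is $t(u-u')(v-v')$. Hence $t=0$. With only two sources there would be no such constraint. The general case needs a different argument, because no source is excluded from $e$.

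\section{Identification under unit specific label noise}\label{sec:id}

\subsection{Three sources are sufficient and two are not}

\begin{assumption}\label{ass:id}
There are $m\ge3$ sources, $P_X$ is absolutely continuous with respect to $\mu$, and none of the random variables $f_{kj}(X_j)$ has an atom.
\end{assumption}

The support of $X$ may be small and need not be a rectangle. The experts may be bounded, in which case no unit is an anchor.

\begin{theorem}\label{thm:id}
Suppose that two specifications of \eqref{eq:risk}--\eqref{eq:det}, the second marked by tildes, satisfy Assumption~\ref{ass:id} and have $q=\tilde q$ $P_X$-almost everywhere.
\begin{enumerate}
\item[(a)] $K=\tilde K$, and for $P_X$-almost every $x$ the lists $(|F_k(x)|)_{k=0}^K$ and $(|\tilde F_k(x)|)_{k=0}^K$ agree up to order.
\item[(b)] If both specifications satisfy $p\le1/2$ and $p\le\sigma(F_k)\le1-p$ for $1\le k\le K$, then $p=\tilde p$ and $e=\tilde e$ $P_X$-almost everywhere.
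\item[(c)] If $K=0$ and neither $b$ nor $\tilde b$ depends on $x_m$, the conclusion of (b) holds with no restriction on $p$.
\end{enumerate}
\end{theorem}

Neither ambiguity in part (a) can be removed by the labels alone. The product \eqref{eq:q} is symmetric in its logistic factors. Moreover, $\sigma(F_k)=\sigma(-F_k)\prod_j\exp(f_{kj})$, and the last product can be absorbed by the blind stages whenever they remain below one. Part (b) resolves both ambiguities through the qualitative information that fraud is rare. The number of sources cannot be reduced, even in the setting of part (c).

\begin{proposition}\label{prop:two}
Let $m=2$, $K=0$ and $e=b(x_1)$, with bounded experts. For every $0<t<\inf a_{02}$, the pair $\tilde p=(1+ta_{01})p$, $\tilde e=e/(1+ta_{01})$ is a specification of the same form, with the same $q$ and a strictly larger prevalence. Its experts have no atoms if the original ones have none.
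\end{proposition}

\subsection{Stability}\label{sub:stab}

Identification alone does not give a rate of estimation. In this subsection $K$ is fixed and there is a single blind stage $b=b(x_{-m})$, possibly equal to one. This includes the three special cases of Section~\ref{sec:model}. We write $w$ for a specification, mark the truth by a superscript $\circ$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For $I\subset\{0,\ldots,K\}$ put $a_{Ij}=\prod_{k\in I}a_{kj}$ and $A_I=\prod_{k\in I}A_k$, and let $N=2^{K+1}$.

\begin{assumption}\label{ass:stab}
There are $m\ge3$ sources and $dP_X/d\mu$ is bounded above and away from zero. The true experts are bounded and $b^\circ$ is bounded away from zero. For each $j$ there is a set $E_j$ with $\mu_j(E_j)>0$ such that the $N\times N$ matrix $[a^\circ_{Ij}(y_i)]_{i,I}$ is nonsingular for almost all $(y_1,\ldots,y_N)\in E_j^N$.
\end{assumption}

\begin{remark}\label{rem:generic}
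Suppose that each source has a positive density on a cube. For $K=0$, the rank condition holds whenever the experts are continuously differentiable and nonconstant. For any $K$, it holds almost surely when the experts are independent continuous GPs with strictly positive definite kernels.
\end{remark}

To fix the order of the factors, let $\nu$ be a known probability measure with a bounded $\mu$-density, and let $\mathcal O$ be the set of specifications with
\[
\int\sigma(F_0)\,d\nu<\int\sigma(F_1)\,d\nu<\cdots<\int\sigma(F_K)\,d\nu .
\]
This labels the stages and says that, on average, fraud is less likely than passing any logistic stage. It is no restriction when $K=0$. Define
\begin{equation}\label{eq:dist}
\dist(w,w^\circ)=\inf\Big\|\min\Big\{1,\ |b-b^\circ|+\sum_{k,j}|f_{kj}-f^\circ_{kj}|\Big\}\Big\|,
\end{equation}
where the infimum is over the ways of moving constants between the experts of each index $F_k$.

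\begin{theorem}\label{thm:stab}
Under Assumption~\ref{ass:stab} there is a finite constant $C$ such that every specification $w$ with measurable experts satisfies, after reordering its logistic factors,
\[
\dist(w,w^\circ)\le C\,\|q_w-q^\circ\|.
\]
If $w^\circ\in\mathcal O$, then $C$ can be chosen so that no reordering is needed for $w\in\mathcal O$. For all such $w$,
\begin{equation}\label{eq:lip}
\|p_w-p^\circ\|+\|e_w-e^\circ\|\le 2C\,\|q_w-q^\circ\|.
\end{equation}
\end{theorem}

No smoothness, boundedness or rank condition is placed on $w$. The theorem therefore applies to every estimator and every prior on $\mathcal O$, including GP priors with random hyperparameters. It also controls mild misspecification. If the actual risk and detection probabilities are within $\delta$ of $p^\circ$ and $e^\circ$, then any $w\in\mathcal O$ that fits the actual label probability within $O(\delta)$ recovers the actual risk within $O(\delta)$.

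\subsection{Ranking with an unknown link}

Estimates of prevalence from PU data have been criticized for their dependence on the assumed model \citep{hastie}. For $K=0$, the ranking of units does not depend on knowing the link, at the price of some smoothness. Without the factor $b$, this is the kind of identification studied by \citet{horowitz}.

\begin{proposition}\label{prop:link}
Let $m\ge3$ and let each $\mathcal X_j$ be a connected open subset of a Euclidean space. Suppose that $b\exp\{\phi(F)\}=\tilde b\exp\{\tilde\phi(\tilde F)\}$ everywhere. Here $b,\tilde b$ are products of blind stages, $F,\tilde F$ are sums of nonconstant continuously differentiable experts, and $\phi,\tilde\phi$ are real analytic on $\mathbb R$. If the derivative $\phi^{(m)}$ is not of the form $c\exp(\lambda t)$ with $c,\lambda\in\mathbb R$, then $\tilde F=rF+r'$ for constants $r\ne0$ and $r'$.
\end{proposition}

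The condition holds when the true link $\exp(\phi)$ is logistic or probit. Among strictly increasing links of this kind, the ranking by risk is thus identified up to reversal.

\section{Posterior inference}\label{sec:post}

\subsection{Prior specification}

Let $(X_i,T_i,Y_i)$, $i=1,\ldots,n$, be independent draws from the model of Section~\ref{sub:stab}, with $T_i$ unobserved. We take $\mathcal X_j=[0,1]^{d_j}$, assume that $X$ has a density bounded above and away from zero, and let $\nu$ be Lebesgue measure. The blind stage is $b=\sigma\{u(x_B)\}$ for a given set of sources $B\subset\{1,\ldots,m-1\}$, and $u$ is a scalar when $B$ is empty. We identify $w$ with the function $(F_0,\ldots,F_K,u)$, with values in $\mathbb R^{K+2}$. When $K\ge1$ the blind stage may be omitted, and all statements and proofs hold with the last coordinate deleted.

The functions $f_{kj}$ and $u$ receive independent centered GP priors with continuous paths, which may depend on $n$. The joint prior is conditioned on $\mathcal O$, and $\Pi_n$ denotes the posterior. For a GP $W$ with reproducing kernel Hilbert space $\mathbb H$, let
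\[
\varphi_f(\eps)=\inf\{\|h\|_{\mathbb H}^2:\|h-f\|_\infty<\eps\}-\log\Pr(\|W\|_\infty<\eps)
\]
be the concentration function. Given $\eps_n\to0$ with $n\eps_n^2\to\infty$, we say that the prior \emph{has rate $\eps_n$ at $f$} if $\varphi_f(C\eps_n)\le Cn\eps_n^2$ for some $C$ and all large $n$.

Let $d_*$ be the largest of $d_1,\ldots,d_m$ and $\sum_{j\in B}d_j$. A Mat\'ern prior of smoothness $\alpha$ in dimension $d\le d_*$ has rate $n^{-\alpha/(2\alpha+d_*)}$ at every function of H\"older and Sobolev smoothness $\alpha$, and so at every function in the H\"older class $C^\beta$ with $\beta>\alpha$ \citep[Lemmas 3 and 4]{vz11}. A squared exponential prior with lengthscale $n^{-1/(2\beta+d)}$ has rate $n^{-\beta/(2\beta+d_*)}(\log n)^{(1+d_*)/2}$ at every function in $C^\beta$ \citep[Lemmas 4.3 and 4.6]{vz09}.

\subsection{Posterior contraction}

\begin{theorem}\label{thm:rate}
Suppose that Assumption~\ref{ass:stab} holds, that $w^\circ\in\mathcal O$, and that each prior has rate $\eps_n$ at the corresponding true function. Then, for a sufficiently large $M$,
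\[
\Pi_n\big(\|p_w-p^\circ\|+\|e_w-e^\circ\|>M\eps_n\big)\to0\quad\text{in probability}.
\]
\end{theorem}

With Mat\'ern priors of matching smoothness and $|B|\le1$, the rate is $n^{-\alpha/(2\alpha+\max_jd_j)}$. This is the minimax rate for the source of largest dimension when the classes $T_i$ are observed \citep{stone}.

\subsection{The number of hidden positives}

Let $H=\sum_iT_i(1-Y_i)$. A unit with a zero label is positive with probability $\psi=p(1-e)/(1-pe)$. As in \citet{bourazas}, the posterior of $H$ is obtained by drawing $w$ and then drawing the missing classes independently with these probabilities.

We regard $p$, $e$, $\psi$ and the Bernoulli log likelihood $\ell(y,v)$ as functions of $v=w(x)$, and consider the three targets
\[
\theta_n(w)=\frac1n\sum_{i=1}^n\Theta\{Y_i,w(X_i)\},\qquad \Theta=p,\quad \Theta=1-e,\quad\text{or}\quad\Theta=(1-y)\psi .
\]
These are the prevalence, the average nondetection rate and the conditional mean of $H/n$. Under the SCAR model the second is $\eta$.

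Write $\dot\ell$ and $\dot\Theta$ for the gradients in $v$ at $(Y,w^\circ(X))$. Let $\mathcal T$ be the space of square integrable functions $h=(h_0,\ldots,h_K,h_u)$ in which each $h_k$ is additive over the sources and $h_u$ depends only on $x_B$. The least favorable direction $g\in\mathcal T$ is defined by
\begin{equation}\label{eq:lfd}
\E\{(\dot\ell^\top g)(\dot\ell^\top h)\}=\E(\dot\Theta^\top h)\qquad\text{for all }h\in\mathcal T .
\end{equation}
With $\Pn$ denoting the sample average, put
\[
V=\E\{(\dot\ell^\top g)^2\},\qquad \hat\theta_n=\theta_n(w^\circ)+\Pn(\dot\ell^\top g),\qquad
\tau^2=\E\{(1-Y)\psi^\circ(1-\psi^\circ)\}.
\]

\begin{theorem}\label{thm:bvm}
Suppose that Assumption~\ref{ass:stab} holds, that $w^\circ\in\mathcal O$, and that the true experts, $u^\circ$ and the density of $X$ belong to $C^\beta$ for some $\beta>0$. Suppose that each prior has rate $\eps_n$ at every function in $C^\beta$, with $\sqrt n\,\eps_n^2\to0$.
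\begin{enumerate}
\item[(a)] For each of the three targets, \eqref{eq:lfd} has a unique solution and $0<V<\infty$. The posterior distribution of $\sqrt n\{\theta_n(w)-\hat\theta_n\}$ converges weakly, in probability, to $\mathcal N(0,V)$. This is also the limit of the sampling distribution of $\sqrt n\{\theta_n(w^\circ)-\hat\theta_n\}$.
\item[(b)] With $\hat\theta_n$ and $V$ those of the third target, the posterior distribution of $(H-n\hat\theta_n)/\sqrt n$ converges weakly, in probability, to $\mathcal N(0,V+\tau^2)$. The same quantity computed from the true classes converges in distribution to the same limit.
\item[(c)] Equal tailed credible intervals for the three targets and for $H$ have asymptotic frequentist coverage equal to their credible level.
\end{enumerate}
\end{theorem}

The conditions on the prior hold for Mat\'ern kernels with $d_*/2<\alpha<\beta$, and for the squared exponential kernels above with $\beta>d_*/2$. For the first two targets, \eqref{eq:lfd} says that $\dot\ell^\top g$ is the efficient influence function of $\int\Theta(w)\,dP_X$ when $P_X$ is known. Thus $V$ is the semiparametric efficiency bound. In part (b), $V$ is the cost of learning the model, and $\tau^2$ is the uncertainty about $H$ that would remain if the model were known.

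\section{Discussion and Limitations}\label{sec:disc}

With three sources, the PoE structure separates the occurrence of fraud from its detection. An authority may then let the nondetection rate vary across firms, dispense with the anchor, and still obtain asymptotically valid intervals for the amount of undetected fraud.

The results have several limitations. Additivity of the log odds across sources is the identifying assumption, and \citet{li} show that interactions across blocks can destroy identification even under SCAR. The constant in Theorem~\ref{thm:stab} comes from a compactness argument and is not explicit. Our limits hold for each fixed truth, and Proposition~\ref{prop:two} suggests that large samples will be needed when the third source is weak. The estimation theory takes $K$ as known and allows one blind stage, whereas identification needs neither restriction. Theorem~\ref{thm:bvm} uses deterministic kernel hyperparameters. Finally, networks enter only through observed features of independent units. A GP on a single growing graph is not covered, and we make no claim about the cost of posterior computation.

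\begin{thebibliography}{99}\small

\bibitem[Bekker et~al.(2019)]{bekker} Bekker, J., Robberechts, P. and Davis, J. (2019). Beyond the selected completely at random assumption for learning from positive and unlabeled data. In \emph{ECML PKDD}.

\bibitem[Blanchard et~al.(2010)]{blanchard} Blanchard, G., Lee, G. and Scott, C. (2010). Semi-supervised novelty detection. \emph{J. Mach. Learn. Res.} 11, 2973--3009.

\bibitem[Bourazas et~al.(2026)]{bourazas} Bourazas, K., Alexopoulos, A., Dellaportas, P. and Kalogeropoulos, K. (2026). Tax fraud detection via Bayesian positive--unlabeled learning with Gaussian processes and multilayer networks. arXiv:2609.38586.

\bibitem[Castillo(2012)]{castillo} Castillo, I. (2012). A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \emph{Probab. Theory Related Fields} 152, 53--99.

\bibitem[Castillo and Rousseau(2015)]{castillorousseau} Castillo, I. and Rousseau, J. (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43, 2353--2383.

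\bibitem[Elkan and Noto(2008)]{elkan} Elkan, C. and Noto, K. (2008). Learning classifiers from only positive and unlabeled data. In \emph{KDD}.

\bibitem[Fefferman(1994)]{fefferman} Fefferman, C. (1994). Reconstructing a neural net from its output. \emph{Rev. Mat. Iberoamericana} 10, 507--555.

\bibitem[Feinstein(1990)]{feinstein} Feinstein, J.~S. (1990). Detection controlled estimation. \emph{J. Law Econ.} 33, 233--276.

\bibitem[Furma\'nczyk et~al.(2023)]{furmanczyk} Furma\'nczyk, K., Mielniczuk, J., Rejchel, W. and Teisseyre, P. (2023). Double logistic regression approach to biased positive-unlabeled data. In \emph{ECAI}. arXiv:2209.07787.

\bibitem[Gerych et~al.(2022)]{gerych} Gerych, W., Hartvigsen, T., Buquicchio, L., Agu, E. and Rundensteiner, E. (2022). Recovering the propensity score from biased positive unlabeled data. In \emph{AAAI}.

\bibitem[Ghosal et~al.(2000)]{ggv} Ghosal, S., Ghosh, J.~K. and van der Vaart, A.~W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.

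\bibitem[Hall and Zhou(2003)]{hall} Hall, P. and Zhou, X.-H. (2003). Nonparametric estimation of component distributions in a multivariate mixture. \emph{Ann. Statist.} 31, 201--224.

\bibitem[Hastie and Fithian(2013)]{hastie} Hastie, T. and Fithian, W. (2013). Inference from presence-only data; the ongoing controversy. \emph{Ecography} 36, 864--867.

\bibitem[Hirose et~al.(2026)]{hirose} Hirose, Y., Narahara, A. and Kanamori, T. (2026). Mixture proportion estimation and weakly-supervised kernel test for conditional independence. arXiv:2604.07191.

\bibitem[Horowitz(2001)]{horowitz} Horowitz, J.~L. (2001). Nonparametric estimation of a generalized additive model with an unknown link function. \emph{Econometrica} 69, 499--513.

\bibitem[Lewbel(2000)]{lewbel} Lewbel, A. (2000). Identification of the binary choice model with misclassification. \emph{Econometric Theory} 16, 603--609.

\bibitem[Li et~al.(2026)]{li} Li, C., Xu, W. and Sang, P. (2026). Identifiable learning from positive and unlabeled data via a block additive density ratio model. arXiv:2612.47769.

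\bibitem[Liu et~al.(2024)]{liu} Liu, S., Yeh, C.-K., Zhang, X., Tian, Q. and Li, P. (2024). Positive and unlabeled data: model, estimation, inference, and classification. arXiv:2407.09735.

\bibitem[Monard et~al.(2021)]{monard} Monard, F., Nickl, R. and Paternain, G.~P. (2021). Statistical guarantees for Bayesian uncertainty quantification in nonlinear inverse problems with Gaussian process priors. \emph{Ann. Statist.} 49, 3255--3298.

\bibitem[Poirier(1980)]{poirier} Poirier, D.~J. (1980). Partial observability in bivariate probit models. \emph{J. Econometrics} 12, 209--217.

\bibitem[Sang et~al.(2025)]{sang} Sang, P., Sun, Y., Tian, Q., Zeng, D. and Li, P. (2025). Modeling positive and unlabeled data with a generalized additive density ratio model. arXiv:2508.12446.

\bibitem[Stone(1982)]{stone} Stone, C.~J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.

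\bibitem[van der Vaart and van Zanten(2008)]{vz08} van der Vaart, A.~W. and van Zanten, J.~H. (2008). Rates of contraction of posterior distributions based on Gaussian process priors. \emph{Ann. Statist.} 36, 1435--1463.

\bibitem[van der Vaart and van Zanten(2009)]{vz09} van der Vaart, A.~W. and van Zanten, J.~H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.} 37, 2655--2675.

\bibitem[van der Vaart and van Zanten(2011)]{vz11} van der Vaart, A.~W. and van Zanten, J.~H. (2011). Information rates of nonparametric Gaussian process methods. \emph{J. Mach. Learn. Res.} 12, 2095--2119.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app}

The constants $c$ and $C$ may change from line to line.

\subsection{Algebraic preliminaries}

Attach to each source finitely many real functions, called coordinates, and collect them in a vector $\xi_j$. A set $S_j\subset\mathcal X_j$ is \emph{irreducible} if the complex Zariski closure $\V_j$ of $\xi_j(S_j)$ is irreducible. An \emph{irreducible box} is a product $S=S_1\times\cdots\times S_m$ of such sets. Its image is Zariski dense in the irreducible variety $\V=\V_1\times\cdots\times\V_m$. The complex polynomials in the coordinates, viewed as functions on $S$, therefore form the integral domain $\mathbb C[\V]$. We write $\mathbb C(\V)$ for its field of fractions.

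\begin{lemma}\label{lem:box}
(a) Every infinite subset of $\mathcal X_j$ contains an infinite irreducible subset.

(b) If the coordinates are measurable, then $\mathcal X_1\times\cdots\times\mathcal X_m$ is, up to a $\mu$-null set, a countable union of irreducible boxes with the following property. A polynomial that vanishes on a subset of the box of positive measure vanishes on the whole box.
\end{lemma}

\begin{proof}
Call a subset of $\mathcal X_j$ large if it is infinite, in case (a), or has positive measure, in case (b). Given a large set $G$, the descending chain condition gives a minimal algebraic set $\V_j$ for which $S_j=G\cap\xi_j^{-1}(\V_j)$ is large. By minimality, $\V_j$ is irreducible, it is the closure of $\xi_j(S_j)$, and a polynomial that vanishes on a large subset of $S_j$ vanishes on $S_j$. This proves (a).

For (b), a maximal family of disjoint sets $S_j$ of this kind is countable and covers $\mathcal X_j$ up to a null set. Take all their products. Suppose that a polynomial vanishes on a subset of positive measure of such a box. By Fubini's theorem, it vanishes on $\{x_{-m}\}\times S_m$ for a set of $x_{-m}$ of positive measure. Fix any $x_m\in S_m$ and use induction on $m$.
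\end{proof}

An element of $\mathbb C[\V]$ is \emph{blind} if it can be written without the coordinates of some source. It is \emph{additive} if it equals $\sum_jh_j$ with $h_j\in\mathbb C[\V_j]$. A \emph{positive product} is an element $A=\prod_ja_j$ in which each $a_j\in\mathbb C[\V_j]$ is nonnegative on $S_j$ and not identically zero. It is \emph{full} if no $a_j$ is constant. The next lemma is where three sources are needed.

\begin{lemma}\label{lem:ord}
Let $m\ge3$ and let $A_k=\prod_ja_{kj}$ be finitely many positive products on an irreducible box, at least one of them full. Then there are a full $A_l$ and a discrete valuation $\ord$ on $\mathbb C(\V)$ such that
\begin{enumerate}
\item[(i)] every nonzero blind element has order $0$;
\item[(ii)] $\ord(1+A_k)=1$ if $A_k=A_l^{\pm1}$, and $\ord(1+A_k)=0$ otherwise;
\item[(iii)] every nonzero additive element has order $0$.
\end{enumerate}
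\end{lemma}

\begin{proof}
\emph{Construction.} Since $\mathbb C[\V]$ is a domain, there is a point $s\in S$ at which all the $a_{kj}$ are positive. Let $\Gamma$ be the multiplicative group generated by the $A_k$. An element of finite order is a constant root of unity that is positive at $s$, and so equals one. Thus $\Gamma$ is free abelian. A full $A_k$ is then a nonzero power of some $Z\in\Gamma$ for which $\Gamma/\langle Z\rangle$ is torsion free. We have $Z=\prod_jz_j$, where each $z_j$ is a nonconstant Laurent monomial in the $a_{kj}$. Among the $A_k$ that are powers of $Z$, choose $A_l=Z^{\pm t}$ with $t\ge1$ largest. It is full. Put $\zeta=\exp(\mathrm i\pi/t)$.

Let $U_j$ be the set of smooth points of $\V_j$ at which all the $a_{kj}$ and the differential $dz_j$ are nonzero. It is Zariski open and nonempty. The set $z_j(U_j)$ is constructible and infinite, hence cofinite in $\mathbb C$. So there is $v^*\in\prod_jU_j$ with $Z(v^*)=\zeta$. Near $v_j^*$ we may take $z_j$ as one of the local holomorphic coordinates on $\V_j$. Then $\Sigma=\{Z=\zeta\}$ is a smooth hypersurface near $v^*$. Its equation can be solved for any $z_j$, so the projection of $\Sigma$ that forgets any one source is open.

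For nonzero $g\in\mathbb C[\V]$, let $\ord g$ be the largest power of $Z-\zeta$ that divides the holomorphic germ of $g$ at $v^*$. It is finite, because a nonzero regular function on an irreducible variety does not vanish on a nonempty Euclidean open set. This defines a valuation, and $\ord g>0$ exactly when $g$ vanishes on $\Sigma$ near $v^*$. Openness of the projections gives (i).

\emph{Sums that are constant on $\Sigma$.} Suppose that $\chi_j$ is holomorphic near $v_j^*$ and that $\sum_j\chi_j(v_j)$ is constant on $\Sigma$. At each point of $\Sigma$ there is then a number $\rho$ with $\sum_jd\chi_j=\rho\sum_jd\log z_j$. Separating the sources gives $d\chi_j=\rho\,d\log z_j$ for every $j$. Hence $\rho$ is a function of $v_1$ alone and also of $v_2$ alone. Because $m\ge3$, the pair $(v_1,v_2)$ ranges over a whole neighborhood of $(v_1^*,v_2^*)$ as $v$ ranges over $\Sigma$. So $\rho$ is constant near $v^*$, and locally
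\begin{equation}\label{eq:log}
\chi_j=\rho\log z_j+c_j,\qquad j=1,\ldots,m.
\end{equation}
We also use the Jacobian criterion, by which a rational function $g$ on $\V_j$ with $dg\wedge dz_j=0$ is algebraic over $\mathbb C(z_j)$.

For (iii), suppose that $\sum_jh_j$ vanishes on $\Sigma$. Then \eqref{eq:log} holds with $\chi_j=h_j$. The logarithm is not algebraic, so $\rho=0$. The sum is therefore constant, and hence zero.

For (ii), suppose that $A_k=-1$ on $\Sigma$. Applying \eqref{eq:log} to local branches of $\log a_{kj}$ shows that $a_{kj}$ is a constant multiple of $z_j^\rho$. This function is algebraic only for rational $\rho$, say $\rho=r/r'$ with integers $r$ and $r'\ge1$. Hence $A_k^{r'}=\lambda Z^r$ near $v^*$ for a constant $\lambda$, and so in $\mathbb C(\V)$. Evaluation at $s$ gives $\lambda>0$ and evaluation at $v^*$ gives $|\lambda|=1$, so $\lambda=1$. As $\Gamma/\langle Z\rangle$ is torsion free, $A_k=Z^{t_k}$ for an integer $t_k$. Now $|t_k|\le t$ and $\zeta^{t_k}=-1$ force $t_k=\pm t$. Conversely, $1+Z^{\pm t}$ has a simple zero at $Z=\zeta$.
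\end{proof}

\begin{lemma}\label{lem:unique}
Let $m\ge3$, and let $A_k$ and $\tilde A_k$ be two finite lists of positive products on an irreducible box $S$.
\begin{enumerate}
\item[(a)] Suppose that $g\prod_k(1+A_k)=\tilde g\prod_k(1+\tilde A_k)$, where $g$ and $\tilde g$ are products of nonzero blind elements. Then the full members of the two lists agree up to order and inversion.
\item[(b)] Suppose that the $A_k$ are full, that $A_k\ne A_l^{\pm1}$ for $k\ne l$, and that the elements $h_k$ are additive. If $\sum_kh_kA_k/(1+A_k)$ does not depend on $x_m$ on $S$, then every $h_k$ vanishes on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cancel successively all pairs with $\tilde A_{k'}=A_k^{\pm1}$. In the inverse case $1+A_k=A_k(1+\tilde A_{k'})$, and $A_k$ is a product of blind elements that can be absorbed into $g$. If a full member remains, apply Lemma~\ref{lem:ord} to the remaining members of both lists. Those equal to $A_l^{\pm1}$ all lie on one side of the identity. That side has positive order and the other has order zero, a contradiction.

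For (b), fixing $x_m$ shows that the sum is zero or a ratio of blind elements, so its order is not negative. If some $h_k\ne0$, apply Lemma~\ref{lem:ord} to the $A_k$ with $h_k\ne0$. The term with $k=l$ has order $-1$ and the other nonzero terms have order $0$. The sum then has order $-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}}

\begin{proof}
Use the $a_{kj}$ and $\tilde a_{kj}$ as coordinates in Lemma~\ref{lem:box}(b). Since $P_X\ll\mu$, it suffices to work on one box $S$ with $P_X(S)>0$. The set $E=S\cap\{q=\tilde q\}$ has $\mu(E)>0$, and on $E$
\[
\Lambda:=\frac{\prod_k(1+A_k)}{\prod_k(1+\tilde A_k)}=\frac b{\tilde b}.
\]
For points $x,s$ and $J\subset\{1,\ldots,m\}$, let $x^J$ be $x$ with the sources in $J$ replaced by those of $s$. Applying the Cauchy--Schwarz inequality once for each source gives
\[
\iint\prod_J\mathbf 1_E(x^J)\,d\mu(x)\,d\mu(s)\ge\mu(E)^{2^m}>0 .
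\]
So there is $s\in S$ such that, for a set of $x\in S$ of positive measure, all the points $x^J$ lie in $E$. For these $x$,
\[
\prod_J\Lambda(x^J)^{(-1)^{|J|}}=1,
\]
because a factor that ignores source $j$ cancels between $J\not\ni j$ and $J\cup\{j\}$. After clearing denominators this is a polynomial identity in the coordinates of $x$, so it holds on all of $S$. The factors with $J\ne\emptyset$ are blind and positive. All the $A_k$ and $\tilde A_k$ are full on $S$, because the experts have no atoms. Lemma~\ref{lem:unique}(a) gives $K=\tilde K$ and, after reordering, $\tilde F_k=\pm F_k$ on $S$. This proves (a).

The conditions in (b) say that $F_0=-\max_k|F_k|$, which is determined by (a). Then $e=q/p$ is determined as well.

For (c), suppose that $\tilde A_0=1/A_0$ on $S$. Then $A_0=\Lambda=b/\tilde b$ on $E$. For some fixed $x_{-m}$ the section of $E$ has positive $\mu_m$-measure, and $a_{0m}$ is constant on it. This contradicts the absence of atoms.
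\end{proof}

\subsection{Proofs of Proposition~\ref{prop:two} and Remark~\ref{rem:generic}}

\begin{proof}
For the proposition, put $\tilde a_{01}=a_{01}/(1+ta_{01})$ and $\tilde a_{02}=a_{02}-t$. These are positive injective functions of $a_{01}$ and $a_{02}$, and $1+\tilde a_{01}\tilde a_{02}=(1+a_{01}a_{02})/(1+ta_{01})=1/\tilde p$. The function $\tilde e$ depends only on $x_1$ and lies in $(0,1]$.

For the remark, when $K=0$ the determinant is $\pm\{a^\circ_{0j}(y_1)-a^\circ_{0j}(y_2)\}$. Take $E_j=\{\nabla f^\circ_{0j}\ne0\}$, within which all level sets are null. For general $K$, the determinant is a polynomial in the variables $a_{kj}(y_i)$. It is not the zero polynomial, since the $N$ monomials indexed by $I$ are linearly independent. At distinct points $y_i$ these variables have a joint density under the GPs, so the determinant is almost surely nonzero. Fubini's theorem completes the proof.
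\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

\begin{proof}
Suppose that the first claim fails. Then there are specifications $w_n$ whose distances $\Delta_n$ from $w^\circ$, minimized over orderings, satisfy $1\ge \Delta_n>4^n\|q_n-q^\circ\|$. Put $t_n=2^{-n}\Delta_n$ and $\Phi=1+\sum_n|q_n-q^\circ|/t_n$. Then $t_n\to0$, $\Phi\in L^2(\mu)$ and
\[
|q_n-q^\circ|\le t_n\Phi\quad\text{everywhere}.
\]
We show that $\Delta_n=O(t_n)$ along a subsequence, which is a contradiction.

\emph{Step 1: a countable grid.} For each $j$ draw an independent infinite sample $G_j$ from $\mu_j(\cdot\mid E_j)$, and let $G=\prod_jG_j$. Almost surely, any $N$ terms of $G_j$ give a nonsingular matrix in Assumption~\ref{ass:stab}, and in particular the terms are distinct. By Fubini's theorem, almost surely $\Phi$ is finite on $G$, and it is square integrable in the remaining sources whenever some sources are fixed at grid values. Fix a grid with these properties.

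For $I\ne J$, the ratio $a^\circ_{Ij}/a^\circ_{Jj}$ is not constant on any $N$ points of $G_j$. Consequently, on every box in $G$ with infinite sides, each $A_k^\circ$ is full, $A^\circ_k\ne(A^\circ_l)^{\pm1}$ for $k\ne l$, and $A^\circ_I$ depends on $x_m$ for $I\ne\emptyset$.

\emph{Step 2: convergence on a box.} On $G$ we have $q_n\to q^\circ>0$, $A_{k,n}\le1/q_n$ and $q_n\le b_n\le1$. Along a subsequence, $A_{k,n}\to\tilde A_k\ge0$ and $b_n\to\tilde b>0$ at every point of $G$. Each $\tilde A_k$ is a product of nonnegative functions $\tilde a_{kj}$ of the single sources. This is trivial if $\tilde A_k=0$. If $\tilde A_k(y)>0$, it follows by passing to the limit in
\[
A_{k,n}(x)=A_{k,n}(y)^{1-m}\prod_jA_{k,n}(x_j,y_{-j}).
\]

By Lemma~\ref{lem:box}(a), choose a box $S\subset G$ with infinite sides that is irreducible for the coordinates $a^\circ_{kj}$ and $\tilde a_{kj}$. The ratio $\Lambda=\prod_k(1+A_k^\circ)/\prod_k(1+\tilde A_k)=b^\circ/\tilde b$ does not depend on $x_m$. Equating it with its value at a fixed $x_m$ gives an identity to which Lemma~\ref{lem:unique}(a) applies, once any $\tilde A_k$ that vanish on $S$ are dropped. There are $K+1$ full true factors and at most $K+1$ limiting ones. So after reordering, $\tilde A_k=(A_k^\circ)^{\pm1}$ on $S$ for all $k$. If $I$ is the set of inverted indices, then $\Lambda=A_I^\circ$ on $S$, which forces $I=\emptyset$. Thus $F_{k,n}\to F_k^\circ$ on $S$.

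Fix $s\in S$ and a set $G_m^0\subset S_m$ of $N$ points. Write $\delta_{kj,n}=f_{kj,n}-f^\circ_{kj}$, and move constants between experts so that $\delta_{kj,n}(s_j)=0$ for $j\ge2$. Then
\[
r_n:=t_n+\max_k\max_{y\in G_m^0}|\delta_{km,n}(y)|\to0 .
\]

\emph{Step 3: $\Delta_n=O(r_n)$.} Expanding the product in \eqref{eq:q} gives
\begin{equation}\label{eq:linear}
\frac1{q_n(x)}=\sum_Ic_{I,n}(x_{-m})\,a_{Im,n}(x_m),\qquad c_{I,n}=\frac1{b_n}\prod_{j<m}a_{Ij,n}.
\end{equation}
Letting $x_m$ range over $G_m^0$ gives $N$ linear equations for the $c_{I,n}(x_{-m})$. Their matrix is within $O(r_n)$ of a fixed nonsingular matrix. The functions $q^\circ$ and $c_I^\circ$ are bounded above and away from zero. Put $\Psi(x_{-m})=\sum_{y\in G_m^0}\Phi(x_{-m},y)\ge1$. It follows that $|\log c_{I,n}-\log c_I^\circ|\le Cr_n\Psi$ wherever $r_n\Psi$ is below a small constant. Taking $I=\emptyset$ and $I=\{k\}$, and enlarging $C$, we obtain for all $x_{-m}$
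\begin{equation}\label{eq:slice}
\min\Big\{1,\ |b_n-b^\circ|+\sum_k\Big|\sum_{j<m}\delta_{kj,n}(x_j)\Big|\Big\}\le Cr_n\Psi(x_{-m}).
\end{equation}
Now set all sources but one equal to those of $s$, and use also \eqref{eq:slice} at $s_{-m}$. For $j<m$ this gives
\begin{equation}\label{eq:each}
\min\{1,|\delta_{kj,n}(x_j)|\}\le r_n\Psi_j(x_j),
\end{equation}
where $\Psi_j\in L^2(\mu_j)$ does not depend on $n$ and is finite on $G_j$.

For $j=m$, let $x_1$ range over $N$ points of $G_1$, keep the sources $2,\ldots,m-1$ at $s$, and multiply \eqref{eq:linear} by $b_n$. This gives $N$ linear equations for the $a_{Im,n}(x_m)$. By \eqref{eq:each}, their matrix is within $O(r_n)$ of a fixed nonsingular matrix. By \eqref{eq:slice}, $b_n=b^\circ+O(r_n)$ at the points used. The same argument now gives \eqref{eq:each} for $j=m$. Integrating the squares of \eqref{eq:slice} and \eqref{eq:each} yields $\Delta_n\le Cr_n$.

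\emph{Step 4: $r_n=O(t_n)$ along a subsequence.} Otherwise $t_n/r_n\to0$. By \eqref{eq:each}, along a further subsequence $\delta_{kj,n}/r_n\to h_{kj}$ at every point of $G_j$. The limits satisfy
\begin{equation}\label{eq:nontrivial}
h_{km}(s_m)=0\ \text{ for all }k,\qquad \max_k\max_{y\in G_m^0}|h_{km}(y)|=1 .
\end{equation}
Put $h_k=\sum_jh_{kj}$. At each point of $G$ we have $\log q_n-\log q^\circ=O(t_n)$. Dividing by $r_n$ and passing to the limit gives
\begin{equation}\label{eq:tangent}
\sum_k\frac{A_k^\circ}{1+A_k^\circ}\,h_k=g(x_{-m})\quad\text{on }G,
\end{equation}
where $g=\lim(\log b^\circ-\log b_n)/r_n$.

Choose a box $S'\subset G$ with infinite sides that is irreducible for the coordinates $a^\circ_{kj}$ and $h_{kj}$. By Lemma~\ref{lem:unique}(b), every $h_k$ vanishes on $S'$. Hence $g=0$ on $S'_{-m}=\prod_{j<m}S'_j$. Fix $y'\in S'_m$ and take any $y\in G_m$. On $S'_{-m}\times\{y\}$, the function $h_k$ equals the constant $\kappa_k=h_{km}(y)-h_{km}(y')$. Multiplying \eqref{eq:tangent} by $\prod_k(1+A_k^\circ)$ gives
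\[
\sum_I\Big(\sum_{k\in I}\kappa_k\Big)A_I^\circ=0\quad\text{on }S'_{-m}\times\{y\}.
\]
Letting $x_1$ range over $N$ points of $S'_1$ shows that all the coefficients vanish, so $\kappa_k=0$. Each $h_{km}$ is therefore constant on $G_m$, which contradicts \eqref{eq:nontrivial}. This proves the first claim.

\emph{Step 5: ordering.} Let $w,w^\circ\in\mathcal O$. Under the ordering just found, each $\int\sigma(F_k)\,d\nu$ is within $C\|q_w-q^\circ\|$ of its true value. If $\|q_w-q^\circ\|$ is small compared with the gaps between the true values, this ordering must be the original one. Otherwise the bound holds with a larger $C$, since $\dist\le1$. Finally, $|p_w-p^\circ|$ and $|e_w-e^\circ|$ are each bounded by the minimum in \eqref{eq:dist}, which gives \eqref{eq:lip}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}

\begin{proof}
Write $F=\sum_jf_j$ and $\tilde F=\sum_j\tilde f_j$. Take logarithms and then one difference in each source, which removes $b$ and $\tilde b$. Differentiating once in each source gives
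\begin{equation}\label{eq:tensor}
\phi^{(m)}(F)\,\nabla f_1\otimes\cdots\otimes\nabla f_m=\tilde\phi^{(m)}(\tilde F)\,\nabla\tilde f_1\otimes\cdots\otimes\nabla\tilde f_m .
\end{equation}
Let $\chi=\log|\phi^{(m)}|$ and $\tilde\chi=\log|\tilde\phi^{(m)}|$. By hypothesis, the analytic functions $\phi^{(m)}$ and $\phi^{(m)}\phi^{(m+2)}-(\phi^{(m+1)})^2$ are not identically zero, so their zeros are isolated. Let $U_j=\{\nabla f_j\ne0\}$, and let $\Omega$ be the subset of $\prod_jU_j$ on which $\phi^{(m)}(F)\ne0$ and $\chi''(F)\ne0$. It is open and dense in $\prod_jU_j$ and projects onto each $U_j$.

By \eqref{eq:tensor}, $\nabla\tilde f_j=r_j\nabla f_j$ on $U_j$ for a continuous nonvanishing function $r_j(x_j)$, and $\chi(F)=\tilde\chi(\tilde F)+\sum_j\log|r_j|$ on $\Omega$. Local differences in two sources $i\ne j$ remove the last sum, and differentiation gives $\chi''(F)=\tilde\chi''(\tilde F)r_ir_j$ on $\Omega$. Since $m\ge3$, all the $r_j(x_j)$ are equal on $\Omega$, and by continuity on $\prod_jU_j$. They therefore equal a single constant $r\ne0$.

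If $\nabla f_j(x_j)=0$, choose the other sources in the sets $U_i$ so that $\tilde\phi^{(m)}(\tilde F)\ne0$. This is possible because $\tilde\phi^{(m)}$ is not identically zero. Then \eqref{eq:tensor} gives $\nabla\tilde f_j(x_j)=0$. Hence $\nabla\tilde F=r\nabla F$ everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}
For $v\in\mathbb R^{K+2}$ let $Q(v)=\prod_k\sigma(v_k)$, and write $v_I=\sum_{k\in I}v_k$ for a set $I$ of coordinates. Then
\[
\ell(1,v)=-\log\sum_I\exp(-v_I),\qquad \ell(0,v)=\ell(1,v)+\log\sum_{I\ne\emptyset}\exp(-v_I).
\]
The derivatives of these logarithms are cumulants of bounded random vectors. So each derivative of $\ell$ of positive order is bounded on $\mathbb R^{K+2}$. In particular, the squared Hellinger distance, the Kullback--Leibler divergence and the second moment of the log likelihood ratio between $w$ and $w'$ are at most $C\|w-w'\|_\infty^2$.

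Let $\omega$ collect the functions $f_{kj}$ and $u$, and let $\Pi$ be its Gaussian prior before conditioning on $\mathcal O$. In the maximum of the supremum norms, the concentration function of $\Pi$ is the sum of those of its components. After multiplying $\eps_n$ by a constant, we have $\varphi_{\omega^\circ}(\eps_n)\le n\eps_n^2$. By Theorem~2.1 of \citet{vz08}, for any $L>1$ and all large $n$ there are sets $\mathcal B_n$ with
\[
\Pi(\|\omega-\omega^\circ\|_\infty<2\eps_n)\ge\exp(-n\eps_n^2),\qquad \Pi(\mathcal B_n^c)\le\exp(-Ln\eps_n^2),
\]
and with $3\eps_n$-entropy at most $6Ln\eps_n^2$. The ball around $\omega^\circ$ eventually lies in $\mathcal O$, so the same bounds hold for the conditioned prior, with $L-1$ in place of $L$ in the second. For large $L$, these are the prior mass, remaining mass and entropy conditions of \citet[Theorem~2.1]{ggv}, which gives contraction at rate $\eps_n$ in Hellinger distance. That distance bounds a constant multiple of $\|q_w-q^\circ\|$. Hence, for some $M$,
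\begin{equation}\label{eq:Wn}
\Pi_n(\mathcal W_n)\to1\ \text{in probability},\qquad \mathcal W_n=\{w\in\mathcal O:\|q_w-q^\circ\|\le M\eps_n\},
\end{equation}
and \eqref{eq:lip} completes the proof.
\end{proof}

For later use, let $L_n(\omega)$ be the likelihood ratio against the truth. By Lemma~8.1 of \citet{ggv}, the prior mass bound implies that, with probability tending to one,
\begin{equation}\label{eq:evidence}
\int_{\mathcal O}L_n\,d\Pi\ge\exp(-Cn\eps_n^2).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:bvm}}

\begin{proof}
The three functions $\Theta$ are smooth and bounded, with bounded derivatives. For the third, this follows from $\psi=\sigma\{v_0+\log(1-e)\}$ and the argument used for $\ell(0,v)$. Put
\[
\mathbf s=\frac{\nabla Q(w^\circ)}{\{q^\circ(1-q^\circ)\}^{1/2}},\qquad \gamma(x)=\E(\dot\Theta\mid X=x).
\]
Both belong to $C^\beta$, and the entries $s_0,\ldots,s_K,s_u$ of $\mathbf s$ are positive and bounded away from zero. Equation \eqref{eq:lfd} reads $\E\{(\mathbf s^\top g)(\mathbf s^\top h)\}=\E(\gamma^\top h)$.

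\emph{Step 1: the information is bounded below.} Let $h\in\mathcal T$ have bounded components. For small $t$ we have $w^\circ+th\in\mathcal O$, and Theorem~\ref{thm:stab} gives
\[
\|\sigma(w^\circ+th)-\sigma(w^\circ)\|\le C\|Q(w^\circ+th)-Q(w^\circ)\|,
\]
with $\sigma$ applied to each coordinate. Dividing by $t$ and letting $t\to0$ yields
\begin{equation}\label{eq:coercive}
\|h\|\le C\|\mathbf s^\top h\| .
\end{equation}
This extends to $\mathcal T$ by density. The space $\mathcal T$ is closed, because $\|\cdot\|$ is equivalent to the Lebesgue $L^2$ norm, in which centered functions of different sources are orthogonal. By the Riesz theorem, \eqref{eq:lfd} has a unique solution. The right side of \eqref{eq:lfd} is nonzero for a constant shift of a suitable coordinate, so $V>0$.

\emph{Step 2: the components of $g$ belong to $C^\beta$.} For this step only, multiply $\mathbf s$ by the square root of the density of $X$ and $\gamma$ by the density, so that all integrals are Lebesgue integrals. Write $g_k=\sum_jg_{kj}$ with $g_{kj}\in L^2$, and let $\equiv$ denote equality almost everywhere up to a function in $C^\beta$. Integrating a $C^\beta$ function against an $L^2$ function of the integrated variables gives a $C^\beta$ function of the remaining ones.

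Varying $h_u$ in \eqref{eq:lfd} gives $\int s_u\,\mathbf s^\top g\,dx_{-B}\equiv0$. Hence
\[
g_u\equiv-\sum_{j\in B}\sum_kc_kg_{kj},\qquad c_k(x_B)=\frac{\int s_us_k\,dx_{-B}}{\int s_u^2\,dx_{-B}} .
\]
It follows that $\mathbf s^\top g\equiv\sum_{j,k}s_{kj}g_{kj}$, where $s_{kj}=s_k-\mathbf 1\{j\in B\}c_ks_u$. Varying $h_k$ over functions of $x_j$ gives $\int s_k\,\mathbf s^\top g\,dx_{-j}\equiv0$. That is,
\[
\sum_l[J_j]_{kl}\,g_{lj}\equiv0,\qquad [J_j(x_j)]_{kl}=\int s_ks_{lj}\,dx_{-j}=\int s_{kj}s_{lj}\,dx_{-j}.
\]
The last equality holds because $\int s_us_{lj}\,dx_{-B}=0$ for $j\in B$.

Now apply \eqref{eq:coercive} with arbitrary functions $h_k(x_j)$ and $h_u=-\mathbf 1\{j\in B\}\sum_kc_kh_k$. Since then $\mathbf s^\top h=\sum_ks_{kj}h_k$, the continuous matrix $J_j$ is uniformly positive definite. Its inverse belongs to $C^\beta$. Therefore so do all the $g_{kj}$, and then $g_u$.

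By the assumption on the priors, there is an element $g_n$ of the reproducing kernel Hilbert space $\mathbb H$ of $\Pi$ with
\[
\|g_n-g\|_\infty\le C\eps_n,\qquad\|g_n\|^2_{\mathbb H}\le Cn\eps_n^2 .
\]
We use the same symbol for a vector of components and the $\mathbb R^{K+2}$-valued function that it defines.

\emph{Step 3: a transfer principle.} Let $\mathcal E_n(\omega)$ be jointly measurable events for the sample such that $\int_{\mathcal W_n}P_w\{\mathcal E_n(\omega)\}\,d\Pi\le2\exp(-c\sqrt n)$ for some $c>0$. Then the posterior probability of the set of $\omega$ for which $\mathcal E_n(\omega)$ occurs tends to zero in probability. Indeed, the integral equals the expectation of $\int_{\mathcal W_n}\mathbf 1_{\mathcal E_n(\omega)}L_n\,d\Pi$ under the truth. The claim follows from Markov's inequality, \eqref{eq:Wn}, \eqref{eq:evidence} and $n\eps_n^2=o(\sqrt n)$.

\emph{Step 4: linearization.} Fix $w\in\mathcal W_n$. Since $u^\circ$ is bounded, $\min(1,|u-u^\circ|)\le C|b-b^\circ|$. By Theorem~\ref{thm:stab}, constants can be moved between the experts so that
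\[
\rho=\min\Big\{1,\ |u-u^\circ|+\sum_{k,j}|f_{kj}-f_{kj}^\circ|\Big\}\quad\text{satisfies}\quad\|\rho\|\le C\eps_n .
\]
Let $h_w\in\mathcal T$ be obtained from $w-w^\circ$ by clipping $u-u^\circ$ and each $f_{kj}-f^\circ_{kj}$ to $[-1,1]$. Then $|h_w|\le C\rho$, and $h_w=w-w^\circ$ wherever $\rho<1$. For any bounded function $\Xi$ with bounded first and second derivatives,
\begin{equation}\label{eq:taylor}
\Xi(w)-\Xi(w^\circ)=\nabla\Xi(w^\circ)^\top h_w+O(\rho^2)=O(\rho).
\end{equation}
This is Taylor's theorem where $\rho<1$, and is trivial where $\rho=1$.

Define
\[
R_w=\Theta(Y,w)-\Theta(Y,w^\circ)+\nabla\ell(Y,w)^\top g_n-\dot\ell^\top g .
\]
By \eqref{eq:taylor}, $|R_w|\le C(\rho+\eps_n)$. Under $P_w$ the third term has conditional mean zero, while
\begin{align*}
\E_w\{\Theta(Y,w)-\Theta(Y,w^\circ)\mid X\}&=\gamma^\top h_w+O(\rho^2),\\
\E_w(\dot\ell^\top g\mid X)=\frac{(q_w-q^\circ)\,\mathbf s^\top g}{\{q^\circ(1-q^\circ)\}^{1/2}}&=(\mathbf s^\top h_w)(\mathbf s^\top g)+O(\rho^2).
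\end{align*}
The two leading terms have the same expectation, by \eqref{eq:lfd}. So $\E_wR_w=O(\eps_n^2)=o(n^{-1/2})$ and $\E_wR_w^2=O(\eps_n^2)$, uniformly on $\mathcal W_n$. For each $\delta>0$ and all large $n$, Bernstein's inequality gives
\[
P_w(|\sqrt n\,\Pn R_w|>\delta)\le2\exp\Big(-\frac{c\delta^2}{\eps_n^2+\delta/\sqrt n}\Big)\le2\exp(-c_\delta\sqrt n).
\]
Write $S_n(w)=\sqrt n\,\Pn\{\nabla\ell(Y,w)^\top g_n\}$. By Step 3,
\begin{equation}\label{eq:lin}
\sqrt n\{\theta_n(w)-\hat\theta_n\}+S_n(w)=\sqrt n\,\Pn R_w\to0\quad\text{in posterior probability}.
\end{equation}

\emph{Step 5: the posterior distribution of $S_n$.} Let $U_n(\omega)=n^{-1/2}\langle g_n,\omega\rangle_{\mathbb H}$, understood as a measurable linear functional. Under $\Pi$ it is centered normal with variance $O(\eps_n^2)$. Put
\[
D_n(\omega)=|U_n(\omega)|+\Pn\min(1,|w-w^\circ|)+\int\min(1,|w-w^\circ|)\,dx .
\]
The last term is $O(\eps_n)$ on $\mathcal W_n$. The first two tend to zero in posterior probability by Step 3, using the Gaussian tail bound and Hoeffding's inequality. So there are numbers $\delta_n\to0$ with $\sqrt n\,\delta_n\to\infty$ and $\Pi_n(D_n\le\delta_n)\to1$ in probability. Let $\mathcal A_n=\{D_n\le2\delta_n\}$.

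Fix $t\in\mathbb R$ and put $k_n=tg_n/\sqrt n$. Adding $k_n$ to $\omega$ changes $D_n$ by $O(n^{-1/2})$. Hence, for large $n$,
\[
\{D_n\le\delta_n\}\subset\mathcal A_n+k_n\subset\{D_n\le3\delta_n\}\subset\mathcal O ,
\]
and $\Pi_n(\mathcal A_n+k_n)\to1$ in probability. By the Cameron--Martin formula,
\[
\Pi_n(\mathcal A_n+k_n)=\int_{\mathcal A_n}\frac{L_n(\omega+k_n)}{L_n(\omega)}\exp\Big\{-tU_n(\omega)-\frac{t^2}{2n}\|g_n\|_{\mathbb H}^2\Big\}\,d\Pi_n(\omega).
\]
The exponential tends to one uniformly on $\mathcal A_n$. The second and third derivatives of $\ell$ are bounded, so uniformly on $\mathcal A_n$
\[
\log\frac{L_n(\omega+k_n)}{L_n(\omega)}=tS_n(w)+\frac{t^2}2\Pn\{g^\top\nabla^2\ell(Y,w^\circ)g\}+O(\delta_n+\eps_n).
\]
The sample average converges to $-V$ by the law of large numbers. Therefore
\[
\int_{\mathcal A_n}\exp(tS_n)\,d\Pi_n\to\exp(t^2V/2)\quad\text{in probability, for every }t .
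\]
Any subsequence has a further subsequence along which, almost surely, $\Pi_n(\mathcal A_n)\to1$ and this limit holds for all rational $t$, and so by convexity for all $t$. Convergence of moment generating functions implies weak convergence. Thus the posterior distribution of $S_n$ converges weakly, in probability, to $\mathcal N(0,V)$. With \eqref{eq:lin}, this proves the posterior statement in (a). The sampling statement is the central limit theorem for $\dot\ell^\top g$.

\emph{Step 6: the count.} Given $w$ and the data, $H$ is a sum of independent Bernoulli variables with mean $n\theta_n(w)$. Its variance is $n\,\Pn\{(1-Y)\psi(1-\psi)\}$, with $\psi$ evaluated at $w$. This equals $n\{\tau^2+o_P(1)\}$ uniformly on $\mathcal A_n$, and $\tau^2>0$. By the Berry--Esseen theorem, the conditional distribution of $\{H-n\theta_n(w)\}/\sqrt n$ approaches $\mathcal N(0,\tau^2)$ uniformly on $\mathcal A_n$. Together with (a), this gives the posterior limit in (b).

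The same argument at $w^\circ$ applies to the true count. Given the data, $\{H-n\theta_n(w^\circ)\}/\sqrt n$ is asymptotically $\mathcal N(0,\tau^2)$. It is therefore asymptotically independent of $\sqrt n\{\theta_n(w^\circ)-\hat\theta_n\}$, which is a function of the data. This gives the sampling limit in (b).

All the limits are nondegenerate normal distributions, so the rescaled posterior quantiles converge in probability to those of the sampling limits. This proves (c).
\end{proof}

\end{document}
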